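\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\cS}{\mathcal S}
\newcommand{\SR}{\mathrm{SR}_\beta}
\newcommand{\mSR}{\mathrm{mSR}_{\alpha,\beta}}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Var}{\mathrm{Var}}
\title{Exact minimax separation rates for detecting\\ a jump or a bump in a Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fromont, Grela and Le Gu\'evel found, up to multiplicative constants, the minimax $\mathbb L_2$ separation rates for detecting a jump or a bump in the intensity of a Poisson process with exposure $L$. Eight of their sets of alternatives carry a logarithmic cost of adaptation. For all eight, with a known or an unknown baseline, and for all error levels with $\alpha+\beta<1$, we determine the squared rate up to an additive $O(1/L)$, that is, up to the squared parametric rate. The expansion has three explicit terms and is attained by weighted min-$p$ scan tests. With a known baseline, we also let the upper bound $R$ on the intensity grow at any speed. The jump problem then has a phase transition at $R\asymp\log\log L$, and the exact constant of the bump problem becomes a staircase with steps at $R\asymp L^{1/k}$.
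\end{abstract}

\section{Introduction}

A system that records event times, such as cases of a disease or packets on a link, is expected to report when their frequency changes, permanently or for a while. How large must the change be? For Poisson observations, Fromont, Grela and Le Gu\'evel \cite{FGL} answered this question up to multiplicative constants, and they noted that their approach does not give exact constants \cite[Section 2.5]{FGL}. We compute these constants in all the logarithmic regimes, together with all the further terms that exceed the parametric order.

\paragraph*{Change detection in a Poisson process model}
We observe a Poisson process $N$ on $[0,1]$ with intensity $\lambda$ with respect to $L\,dt$. Its law is $P_\lambda$ and its total number of points is $N_1$. The alternatives are positive intensities $\lambda=\lambda_0+\delta\one_{(\tau,\tau+\ell]}$ with $\delta\ne0$ and $\tau,\ell>0$. When the baseline is known, the null set is $\cS_0=\{\lambda_0\}$. Given $R\ge\lambda_0$, we keep the numbering of \cite{FGL}:
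\begin{center}
\begin{tabular}{lll}
{\bf [Alt.6]} & $\cS_6$: & $\tau=\tau^*$, $\ell<1-\tau^*$, $\lambda\le R$;\\
{\bf [Alt.8]} & $\cS_8$: & $\ell=1-\tau$, $\lambda\le R$ (a jump);\\
{\bf [Alt.9]} & $\cS_9$: & $\ell<1-\tau$, $\delta=\delta^*$;\\
{\bf [Alt.10]} & $\cS_{10}$: & $\ell<1-\tau$, $\lambda\le R$.
\end{tabular}
\end{center}
When the baseline is unknown, $\cS_0$ is the set of constants in $(0,R]$. The set $\cS_j^u$ of {\bf [Alt$^u$.$j$]} is then defined as $\cS_j$, with $\lambda_0$ free and $\lambda\le R$ in all four cases (and $|\delta^*|<R$).

\paragraph*{The minimax testing point of view}
Throughout, $\alpha,\beta>0$ are fixed and $\alpha+\beta<1$. With $d_2$ the distance of $\mathbb L_2([0,1])$, put, as in \cite{Baraud,FGL},
\[
\SR(\phi,\cS)=\inf\Big\{r>0:\sup_{\lambda\in\cS,\ d_2(\lambda,\cS_0)\ge r}P_\lambda(\phi=0)\le\beta\Big\},
\]
and let $\mSR(\cS)$ be its infimum over nonrandomised tests of level $\alpha$. It is shown in \cite{FGL} that $L\,\mSR^2$ has order $\log\log L$ for the sets numbered 6 and 8 (the lower bounds assume $\alpha+\beta<1/2$), and order $\log L$ for those numbered 9 and 10. For the other sets of bounded intensities studied there, it stays bounded as $L\to\infty$.

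\paragraph*{Related minimax studies}
In Gaussian noise, the leading constant is known for a bump \cite{DS,ADH,CW} and for a jump \cite{VFLR}. For Poisson data, the closest work besides \cite{FGL} is that of Rivera and Walther \cite{RW}, who condition on $N_1$. For a short bump of fixed height $\delta>0$, their sufficient condition corresponds to $L\delta^2\ell\ge(2+o(1))(\lambda_0+\delta)\log L$. This constant agrees with the one found below only as $\delta\to0$. Scans in exponential families are analysed in \cite{KMW}, at scales where a Gaussian approximation applies.

Finer results are classical for a signal present in one of many independent Gaussian channels \cite{BB,IS,BG}, where the second kind error takes the form $(1-\alpha)\Phi(\cdot)$. Sharp risks have recently been obtained for Gaussian submatrices and blocks \cite{GM,ZW}. The coefficients $1/2$, $-1/2$ and $-3/2$ that occur below are familiar from the \emph{null} behaviour of scan statistics, in the works of Darling and Erd\H os \cite{DE}, Deheuvels, Devroye and Lynch \cite{DDL}, and Kabluchko and Wang \cite{KW} respectively. The last paper also singles out windows of $\log^3n$ observations, whose analogue we use. We show that these coefficients govern the best power of \emph{any} test.

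\paragraph*{Our contribution}
Let $\Phi$ be the standard normal distribution function and $z=\Phi^{-1}(1-\beta/(1-\alpha))$. For $a,b>0$, set
\[
K(a,b)=b\log\frac ba-b+a,\qquad \kappa(a,b)=\frac{(b-a)^2}{K(a,b)},\qquad v(a,b)=\frac{b\log^2(b/a)}{K(a,b)},
\]
with $\kappa(a,a)=2a$ and $v(a,a)=2$, and
\[
\Psi_\gamma(H;a,b)=\kappa(a,b)\Big(H+z\sqrt{v(a,b)H}+\gamma\log H\Big).
\]
Our main result is that each of the eight sets satisfies
\begin{equation}\label{main}
L\,\mSR^2(\cS)=\Psi_\gamma(H;a_*,b_*)+O(1),
\end{equation}
with the values of $H$, $a_*$, $b_*$ and $\gamma$ tabulated in Section \ref{summary}. For example, up to bounded terms,
\begin{align*}
L\,\mSR^2(\cS_8)&=2\lambda_0\big(\log\log L+z\sqrt{2\log\log L}+\tfrac12\log\log\log L\big),\\
L\,\mSR^2(\cS_{10})&=\kappa(\lambda_0,R)\big(\log L+z\sqrt{v(\lambda_0,R)\log L}-\tfrac12\log\log L\big)\quad(R>\lambda_0),\\
L\,\mSR^2(\cS^u_{10})&=2R\big(\log L+z\sqrt{2\log L}-\tfrac32\log\log L\big).
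\end{align*}
We also find the exact price of using a test that depends on neither $R$ nor $\delta^*$, and we follow the rates over the whole range of $R$.

Several tools are borrowed. Conditioning on $N_1$ and min-$p$ calibration are used in \cite{FGL}, and sparse families of windows in \cite{RW}. Truncated second moments are standard in the work of Ingster and Suslina \cite{IS}. Inequality \eqref{anti} is a Poisson form of a bound used in channel coding \cite{PPV}.

\paragraph*{Organisation of the paper}
Sections \ref{known} and \ref{unknown} treat a known and an unknown baseline. Section \ref{proofs} contains the proofs, which rely on the lemmas of Section \ref{tech}.

\paragraph*{Notation}
The positive constants $c,C,L_0$ may change from line to line. They depend only on $\alpha,\beta$ and the fixed parameters among $\lambda_0,R,\delta^*,\tau^*$. \emph{All bounds are asserted for $L\ge L_0$.} We write $|I|$ for the length of $I$, $N(I)$ for its count, and $\Poi(m)$ for a Poisson variable with mean $m$. To define windows, we view $[0,1]$ as the circle $\mathbb R/\mathbb Z$ and ignore endpoints of arcs.

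\section{Detecting a change from a known baseline intensity}\label{known}

\subsection{Weighted min-$p$ scan tests}\label{scan}

Take a finite family of arcs $J$, called windows, with weights $w_J>0$. Set $\hat\lambda=\lambda_0$ and
\[
p_J=\min\big\{\PP(\Poi(L\hat\lambda|J|)\ge n),\ \PP(\Poi(L\hat\lambda|J|)\le n)\big\}\Big|_{n=N(J)},\qquad T=\min_J\frac{p_J}{w_J}.
\]
Let $t$ be the $\alpha$-quantile of $T$ under the null hypothesis, and let $U$ be uniform on $[0,1]$ and independent of $N$. The test is
\begin{equation}\label{test}
\phi=\one_{\{T<t\}}+\one_{\{T=t,\ U<\zeta\}},
\end{equation}
where $\zeta\in[0,1]$ makes the size equal to $\alpha$. The variable $U$ only breaks ties. It can be computed from $N$ without affecting our bounds (Lemma \ref{derand}), so all results hold both for randomised and for nonrandomised tests.

Given $H$, which will be $\log\log L$ or $\log L$, we use
\[
\eta=\exp(-H^{2/3}),\qquad \ell_k=e^{-k/H}\quad(k\text{ integer},\ 1\le k\le H\log L).
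\]
Some windows will be declared \emph{exceptional}, and these receive the weight $\eta^5$. The others are called \emph{regular}.

\subsection{Minimax detection of a jump, or of a bump with known location}

In {\bf [Alt.6]} and {\bf [Alt.8]}, one endpoint $x_0$ of the change is known: $x_0=\tau^*$ and $x_0=1$ respectively.

\begin{proposition}[Minimax lower bound for {\bf [Alt.6]} and {\bf [Alt.8]}]\label{LB68}
For $j\in\{6,8\}$ and $R\ge\lambda_0$,
\[L\,\mSR^2(\cS_j)\ge\Psi_{1/2}(\log\log L;\lambda_0,\lambda_0)-C.\]
\end{proposition}

Let $H=\log\log L$ and take the windows $x_0+(\eta\ell_k,\ell_k]$ and $x_0-(\eta\ell_k,\ell_k]$. They are exceptional if $\ell_k>\eta^3$ or $L\ell_k\le1/\eta$. Regular windows have weight $1/(H\log L)$. Denote the test \eqref{test} by $\phi^{(1)}$.

\begin{proposition}[Minimax upper bound for {\bf [Alt.6]} and {\bf [Alt.8]}]\label{UB68}
For $j\in\{6,8\}$ and $R\ge\lambda_0$,
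\[L\,\SR^2(\phi^{(1)},\cS_j)\le\Psi_{1/2}(\log\log L;\lambda_0,\lambda_0)+C.\]
\end{proposition}

\emph{Comments.} The test depends on neither $\beta$ nor $R$, and $R$ affects only the bounded remainder. Since $z$ decreases with $\alpha$, the lower bound applied at a level $\alpha'<\alpha$ shows that a test of size at most $\alpha'$ loses a term of order $\sqrt H$. The gain from a calibration that exhausts the level, discussed in \cite[Section 2.5]{FGL}, is thus visible in the separation rate.

\subsection{Minimax detection of a bump with unknown location and length}\label{bump}

Let $a_*=\lambda_0$. Let $b_*=\lambda_0+\delta^*$ for {\bf [Alt.9]} and $b_*=R$ for {\bf [Alt.10]}.

\begin{proposition}[Minimax lower bound for {\bf [Alt.9]} and {\bf [Alt.10]}]\label{LB910}
Let $\gamma=-1/2$ if $b_*\ne a_*$, and $\gamma=-3/2$ if $b_*=a_*$. For $j\in\{9,10\}$,
\[L\,\mSR^2(\cS_j)\ge\Psi_{\gamma}(\log L;a_*,b_*)-C.\]
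\end{proposition}

Let $H=\log L$ and take the windows $i\ell_k/H+(0,\ell_k]$, for integers $0\le i<H/\ell_k$. Such a window is exceptional if $\ell_k>\eta^3$ or if its distance to $0$ is at most $\ell_k$. Otherwise its weight is $\pi_k\ell_k/H$. With $\omega(x)=1/(1+x^2)$, the test $\phi^{(2)}$ uses
\[
\pi_k=\frac1H\,\omega\Big(\log\frac{L\ell_k}{H}\Big)+\frac1H\,\omega\Big(\log\frac{L\ell_k}{H^3}\Big).
\]
When $b_*\ne a_*$, the test $\phi^{(3)}$ is obtained by adding to $\pi_k$ the term
\[
\omega\big(H\log(\ell_k/\ell_*)\big),\qquad\text{where}\quad L\ell_*(b_*-a_*)^2=\Psi_{-1/2}(H;a_*,b_*).
\]

\begin{proposition}[Minimax upper bound for {\bf [Alt.9]} and {\bf [Alt.10]}]\label{UB910}
For $j\in\{9,10\}$, the bound
\[L\,\SR^2(\phi,\cS_j)\le\Psi_{\gamma}(\log L;a_*,b_*)+C\]
holds in each of the following cases:

$(i)$ $b_*\ne a_*$, $\phi=\phi^{(3)}$ and $\gamma=-1/2$;

$(ii)$ $b_*=a_*$, $\phi=\phi^{(2)}$ and $\gamma=-3/2$;

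$(iii)$ $b_*\ne a_*$, $\phi=\phi^{(2)}$ and $\gamma=1/2$.

\noindent In $(iii)$, $C$ and $L_0$ are uniform over $b_*$ in compact subsets of $(0,\infty)\setminus\{\lambda_0\}$.
\end{proposition}

The test $\phi^{(2)}$ is free of $\beta$, $R$ and $\delta^*$. Its loss in $(iii)$ cannot be avoided uniformly.

\begin{proposition}[Price of a test free of $\delta^*$ and $R$]\label{price}
Let $\Delta\subset(-\lambda_0,\infty)\setminus\{0\}$ be a compact interval of positive length. There are $C$ and $L_0$, depending on $\alpha,\beta,\lambda_0,\Delta$, such that for $L\ge L_0$ and any level $\alpha$ test $\phi$, some $\delta^*\in\Delta$ satisfies
\[L\,\SR^2(\phi,\cS_9)\ge\Psi_{1/2}(\log L;\lambda_0,\lambda_0+\delta^*)-C.\]
If $\Delta\subset(0,\infty)$, the same bound holds for $\cS_{10}$ with $R=\lambda_0+\delta^*$.
\end{proposition}

\emph{Comments.} For $R>\lambda_0$, the constant $\kappa(\lambda_0,R)$ is larger than the Gaussian value $2\lambda_0$, and the hardest bumps are the highest ones. For $R=\lambda_0$ only depressions are allowed. The hardest ones then have depth of order $1/\log L$ and length of order $(\log L)^3/L$.

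\subsection{Minimax detection under an arbitrary bound on the intensity}

Without a bound on $\lambda$, the rates over $\cS_6$, $\cS_8$ and $\cS_{10}$ are infinite \cite{FGL}. To describe how they diverge, we keep $\lambda_0$ fixed and let $R=R_L\ge\lambda_0$ be arbitrary as $L\to\infty$. For an integer $k\ge0$, define $m_k$ by
\[\PP(\Poi(m_k)\le k)=\beta/(1-\alpha),\qquad\text{so that}\quad m_0=\log((1-\alpha)/\beta).\]

\begin{proposition}[Arbitrary bound in {\bf [Alt.6]} and {\bf [Alt.8]}]\label{R68}
For $j\in\{6,8\}$,
\[L\,\mSR^2(\cS_j)\sim\max(2\lambda_0\log\log L,\ m_0R).\]
\end{proposition}

\begin{proposition}[Arbitrary bound in {\bf [Alt.10]}]\label{R10}\

$(i)$ If $\log R=o(\log L)$, then $L\,\mSR^2(\cS_{10})\sim\kappa(\lambda_0,R)\log L$.

$(ii)$ Fix $k\ge1$. If $R^{k-1}=o(L)$, then $L\,\mSR^2(\cS_{10})\ge(m_k-o(1))R$. If $L=o(R^k)$, then $L\,\mSR^2(\cS_{10})\le(m_k+o(1))R$.
\end{proposition}

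\emph{Comments.} Thus $L\,\mSR^2(\cS_{10})\sim m_kR$ when $R^{k-1}\ll L\ll R^k$. In this range, the highest bumps are detected when they contain at least $k+1$ points. For every sequence $R_L$, the order is $R\,(1+\log L/\log(eR/\lambda_0))$.

\section{Detecting a change from an unknown baseline intensity}\label{unknown}

\subsection{Minimax detection of a jump or a bump}

Here $R$ is fixed again. For $\cS_6^u$ and $\cS_8^u$, let $H=\log\log L$, $a_*=b_*=R$ and $\gamma=1/2$. For $\cS_9^u$, let $H=\log L$, $a_*=\lambda_*:=\min(R,R-\delta^*)$, $b_*=\lambda_*+\delta^*$ and $\gamma=-1/2$. For $\cS^u_{10}$, let $H=\log L$, $a_*=b_*=R$ and $\gamma=-3/2$.

\begin{proposition}[Minimax lower bounds, unknown baseline]\label{LBu}
For $j\in\{6,8,9,10\}$,
\[L\,\mSR^2(\cS_j^u)\ge\Psi_\gamma(H;a_*,b_*)-C.\]
\end{proposition}

The test $\phi^{u(i)}$ has the windows and weights of $\phi^{(i)}$, with the present $(a_*,b_*)$ if $i=3$. It uses $\hat\lambda=N_1/L$. Its $t$ and $\zeta$ are computed from the null law of $T$ given $N_1$, under which the points are independent and uniform. Its size is therefore $\alpha$ for every constant intensity.

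\begin{proposition}[Minimax upper bounds, unknown baseline]\label{UBu}
Let $\phi=\phi^{u(1)}$ if $j\in\{6,8\}$, $\phi=\phi^{u(3)}$ if $j=9$, and $\phi=\phi^{u(2)}$ if $j=10$. Then
\[L\,\SR^2(\phi,\cS_j^u)\le\Psi_\gamma(H;a_*,b_*)+C.\]
\end{proposition}

\emph{Comments.} The most general jump and bump problems, $\cS_8^u$ and $\cS_{10}^u$, are solved by tests that depend on $\alpha$ and $L$ only.

\subsection{Summary and discussion}\label{summary}

The table lists the parameters of \eqref{main}. The exact coefficient of $H$ is $\kappa(a_*,b_*)$. The last column recalls the coefficient in the lower bounds of \cite{FGL}.
\begin{center}
\begin{tabular}{llllll}
\hline
Alternative set & $H$ & $(a_*,b_*)$ & $\gamma$ & Test & Bound in \cite{FGL}\\
\hline
$\cS_6$, $\cS_8$ & $\log\log L$ & $(\lambda_0,\lambda_0)$ & $1/2$ & $\phi^{(1)}$ & $\lambda_0$\\
$\cS_9$ & $\log L$ & $(\lambda_0,\lambda_0+\delta^*)$ & $-1/2$ & $\phi^{(3)}$ & $\lambda_0/2$\\
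$\cS_{10}$, $R>\lambda_0$ & $\log L$ & $(\lambda_0,R)$ & $-1/2$ & $\phi^{(3)}$ & $\lambda_0/2$\\
$\cS_{10}$, $R=\lambda_0$ & $\log L$ & $(\lambda_0,\lambda_0)$ & $-3/2$ & $\phi^{(2)}$ & $\lambda_0/2$\\
\hline
$\cS_6^u$, $\cS_8^u$ & $\log\log L$ & $(R,R)$ & $1/2$ & $\phi^{u(1)}$ & $R\tau^*/2$, $R/4$\\
$\cS_9^u$ & $\log L$ & $(\lambda_*,\lambda_*+\delta^*)$ & $-1/2$ & $\phi^{u(3)}$ & $\lambda_*/4$\\
$\cS_{10}^u$ & $\log L$ & $(R,R)$ & $-3/2$ & $\phi^{u(2)}$ & $R/8$\\
\hline
\end{tabular}
\end{center}
Two questions are left open. We do not identify the bounded terms, either in \eqref{main} or for the sets of \cite{FGL} with a parametric rate. At a step $R^k\asymp L$ of the staircase, Proposition \ref{R10} only places the constant between $m_k$ and $m_{k+1}$.

\section{Proofs of the main results}\label{proofs}

\subsection*{Notation}
Taylor's formula gives
\begin{equation}\label{kappa}
\frac1{\kappa(a,b)}=\int_0^1\frac{1-x}{(1-x)a+xb}\,dx.
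\end{equation}
So $1/\kappa$ is smooth and convex on $(0,\infty)^2$, its partial derivatives are negative, and $2(a\wedge b)\le\kappa\le2(a\vee b)$. The function $v$ is smooth and positive as well. Write $\kappa_*,v_*$ for the values at $(a_*,b_*)$, and
\[D_*=H+z\sqrt{v_*H}+\gamma\log H,\qquad\text{so that}\quad\Psi_\gamma(H;a_*,b_*)=\kappa_*D_*.\]
Let $D\in[H/2,2H]$, let $(a,b)$ lie in a fixed compact subset of $(0,\infty)^2$, and put $s=|a-a_*|+|b-b_*|$. Since $\sqrt{D_*}=\sqrt H+O(1)$,
\begin{equation}\label{expand}
D-z\sqrt{v(a,b)D}=H+\gamma\log H+(D-D_*)+O\Big(1+s\sqrt H+\frac{|D-D_*|}{\sqrt H}\Big).
\end{equation}
In the next three subsections, $A$ is a large constant chosen at the end. The threshold $L_0$ may depend on $A$, but the other constants do not.

\subsection{Proof of Propositions \ref{LB68}, \ref{LB910} and \ref{LBu}}

Put $Q=\kappa_*(D_*-A)$. In each case we construct $M$ intensities $\lambda_i=a_*+(b_i-a_*)\one_{I_i}$, with heights of one sign, which satisfy the packing condition \eqref{packing} of Lemma \ref{key} and
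\begin{equation}\label{goal}
b_i=b_*+O(1/H),\qquad L|I_i|(b_i-a_*)^2=Q+O(1),\qquad M\ge c\,e^HH^{\gamma+1/2}.
\end{equation}
Then $D_i=L|I_i|K(a_*,b_i)=D_*-A+O(1)$, and \eqref{expand} gives
\[D_i-z\sqrt{v(a_*,b_i)D_i}\le\log M-\tfrac12\log H-A+C.\]
The constant $a_*$ belongs to $\cS_0$. For $A$ large, Lemma \ref{key} therefore shows that every level $\alpha$ test accepts with probability at least $\beta+H^{-1/2}$ under some $\lambda_i$. Each $P_{\lambda_i}$ will be equal to, or within total variation distance $C/H$ of, the law of an alternative with $L\delta^2\ell=Q$ and $\ell\le L^{-1/4}$. Such an alternative has $Ld_2^2(\lambda,\cS_0)\ge Q(1-\ell)\ge Q-1$, which proves the lower bounds.

\smallskip
\emph{Sets 9 and 10 with $a_*\ne b_*$ $(\gamma=-1/2)$.} Let $\ell=Q/(L(b_*-a_*)^2)$, $b_i=b_*$ and $I_i=(i/L,i/L+\ell]$ for $1\le i\le L/2$. If $I_i$ meets $I_j$, then $L\|\lambda_i-\lambda_j\|_2^2=2(b_*-a_*)^2|i-j|$. So \eqref{packing} and \eqref{goal} hold.

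\smallskip
\emph{Sets 10 with $a_*=b_*$ $(\gamma=-3/2)$.} Let $h=H^2/L$. For integers $1\le i\le1/(2h)$ and $H\le j\le2H$, take the interval $(ih,(i+j)h]$ with the value $a_*-\sqrt{Q/(Ljh)}$. The depths are of order $1/H$, and $M\asymp L/H$, so \eqref{goal} holds. If the intervals indexed by $(i,j)$ and $(i',j')$ meet, integration over their symmetric difference gives
\begin{equation}\label{lattice}
L\|\lambda_{ij}-\lambda_{i'j'}\|_2^2\ge c\big(|i-i'|+|(i+j)-(i'+j')|\big).
\end{equation}
This implies \eqref{packing}.

\smallskip
\emph{Sets 6 and 8 $(\gamma=1/2)$.} Use the indices $k$ with $L^{-1/2}\le\ell_k\le L^{-1/4}$. Their number is $M\asymp H\log L=He^H$. Consider the alternative with baseline $a_*$ and value $b_k=a_*-\sqrt{Q/(L\ell_k)}$ on an interval of length $\ell_k$. Let $I_k$ be the part of this interval at distance more than $\ell_k/H^3$ from $x_0$. Then \eqref{goal} holds. The Kullback--Leibler divergence between the alternative and $\lambda_k$ is $L\ell_kH^{-3}K(a_*,b_k)\le C/H^2$, so their total variation distance is at most $C/H$ by Pinsker's inequality. If $j<k$ and $I_j$ meets $I_k$, then $k-j<3H\log H$ and $|I_j\setminus I_k|=\ell_j-\ell_k$. Hence
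\[L\|\lambda_j-\lambda_k\|_2^2\ge Q(1-e^{-(k-j)/H})\ge c\min(k-j,H).\]
The sum in \eqref{packing} is thus at most $C+CH(\log H)e^{-cH}\le C$.\qed

\subsection{Proof of Propositions \ref{UB68}, \ref{UB910} and \ref{UBu}}

Let $\phi$ be the test under study, and let $\lambda$ be an alternative with $Ld_2^2(\lambda,\cS_0)\ge\kappa_*(D_*+A)$. Write $\lambda=a+\delta\one_I$, $b=a+\delta$ and $\ell=|I|$. If the baseline is unknown and $\ell>1/2$, replace $I$ by the complementary arc and exchange $a$ and $b$. Thus $\ell\le1/2$ when the baseline is unknown, and $x_0$ remains an endpoint of $I$ for the sets 6 and 8. In all cases,
\[Q_\lambda:=L\delta^2\ell=\kappa_*(D_*+x)\quad\text{with } x\ge A.\]
As $\delta$ is bounded, $\ell\ge2/L$. Let $J\subset I$ be the window of Lemma \ref{windows}, and $\ell_k$ its scale.

\smallskip
\emph{Step 1: reduction to one window.} Put $a'=a$ if the baseline is known, and $a'=a+\delta\sqrt\ell$ otherwise. Let $G$ be the event $\{\delta(\hat\lambda-a')\le0\}$. With a known baseline it is certain. With an unknown one, $E_\lambda\hat\lambda=a+\delta\ell$ and $1-\sqrt\ell\ge1/4$, so Chebyshev's inequality gives $P_\lambda(G^c)\le16R/Q_\lambda\le C/H$.

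Let $p'$, $\Lambda$, $q$ and $D$ be the one-sided $p$-value and the other quantities of Lemma \ref{single}, for the count $N(J)$, the exposure $L|J|$ and the pair $(a',b)$. In particular
\[q=L|J|(b-a')^2,\qquad D=q/\kappa(a',b)\ge cQ_\lambda\ge cH.\]
Poisson laws increase stochastically with their mean, so $p_J\le p'$ on $G$. The total weight is bounded by Lemma \ref{windows}. Lemma \ref{null} gives $\alpha\le4t\sum_{J'}w_{J'}$, so $t\ge c_1>0$, whatever the value of $N_1$. Hence
\[P_\lambda(T\ge t)\le P_\lambda(p'\ge c_1w_J)+C/H.\]
If $J$ is exceptional, then $\log(1/w_J)=5H^{2/3}$. If $J$ is regular, then $\log(1/w_J)\le H+C\log H$; for the bump tests this follows from $\ell_k\ge1/L$ and $\pi_k\ge cH^{-3}$. Fix $\varepsilon\in(0,1/2]$. By Lemma \ref{single}$(i)$, $P_\lambda(T\ge t)\le C(\varepsilon)/H\le\beta$ if $J$ is exceptional or if $D\ge(1+2\varepsilon)H$. From now on we assume that
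\[J\text{ is regular}\qquad\text{and}\qquad D\le(1+2\varepsilon)H.\]
Then $\ell\le\eta^2$, $|a'-a|\le C\eta$, $Q_\lambda\le CH$ and $q\ge(1-4/H)Q_\lambda$.

\smallskip
\emph{Step 2: the gain away from $(a_*,b_*)$.} We have $a\le a_*$ and $b\le b_*+1/H$. For $\cS_6$ and $\cS_8$, this is because $L\ell\ge1/\eta$, so that $\delta^2\le C\eta H$. For $\cS_9^u$, the arc $I$ has not been replaced by its complement: otherwise it would contain $0$ and $J$ would be exceptional. So $\delta=\delta^*$, and the claim follows from $\lambda\le R$. For the other sets it holds by definition.

Let $s=|a'-a_*|+|b-b_*|$ and $\Gamma=x+sH\ge A$. The tangent plane inequality for the convex function \eqref{kappa} at $(a_*,b_*)$ gives $\kappa_*/\kappa(a',b)\ge1+cs-C/H$. Therefore
\[D-D_*\ge c\,\Gamma-C,\]
with constants free of $\varepsilon$. In particular $D\in[H/2,2H]$ and $s\le C\varepsilon+o(1)$. We fix $\varepsilon$ so small that $a,a',b$ stay bounded away from $0$ and $|\delta|\ge|b_*-a_*|/2$. Then \eqref{expand} yields
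\begin{equation}\label{gain}
D-z\sqrt{v(a',b)D}\ge H+\gamma\log H+c\,\Gamma-C.
\end{equation}

\smallskip
\emph{Step 3: the cost of the weight.} We claim that
\begin{equation}\label{cost}
\log(1/w_J)\le H+(\gamma+\tfrac12)\log H+4\log(1+\Gamma)+C.
\end{equation}
For the sets 6 and 8, the left side is $H+\log H$ and $\gamma=1/2$. For the sets 9 and 10, the left side is
\[H+\log\frac H{L\ell_k}+\log\frac1{\pi_k},\qquad\text{and}\qquad L\ell_k\asymp H/\delta^2.\]

Suppose $a_*\ne b_*$. Then $L\ell_k\asymp H$ and $\pi_k\ge c/H$, which gives \eqref{cost} with $\gamma=1/2$. Moreover $\ell/\ell_*=(1+x/D_*)(b_*-a_*)^2/\delta^2$ when $\gamma=-1/2$, and $|\delta-(b_*-a_*)|\le s+C\eta$. So $H|\log(\ell_k/\ell_*)|\le C(1+\Gamma)$. The tests $\phi^{(3)}$ and $\phi^{u(3)}$ thus have $\pi_k\ge c(1+\Gamma)^{-2}$, which gives \eqref{cost} with $\gamma=-1/2$.

Suppose $a_*=b_*$, and let $\xi=\log(L\ell_k/H^3)$. Since $|\delta|\le4|b-a'|\le4s$, we have $-\xi\le2\log(1+\Gamma)+C$. As $\pi_k\ge\omega(\xi)/H$ and $\log(1+\xi^2)\le|\xi|$,
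\[\log(1/w_J)\le H-\log H-\xi+|\xi|\le H-\log H+4\log(1+\Gamma)+C.\]
This is \eqref{cost} with $\gamma=-3/2$.

For $A$ large, \eqref{gain} and \eqref{cost} now give
\begin{equation}\label{y}
y:=\frac{\log(1/w_J)-\frac12\log H-D}{\sqrt{v(a',b)D}}\le-z-\frac{cA}{\sqrt H}.
\end{equation}
By Lemma \ref{single}$(ii)$,
\begin{equation}\label{local}
\begin{split}
P_\lambda(p'\ge c_1w_J)&\le\Phi(y)+C/\sqrt H,\\
P_\lambda(p'\ge\eta^{-1/2}w_J)&\le\Phi(y-cH^{1/6})+C/\sqrt H\le C/\sqrt H.
\end{split}
\end{equation}

\smallskip
\emph{Step 4: the factor $1-\alpha$.} Say that a window $J'$ raises an alarm if $p_{J'}<tw_{J'}$, or if equality holds and $U<\zeta$. The test accepts exactly when there is no alarm. Take $I'$, $B_0$ and $B=I'\cup B_0$ from Lemma \ref{windows}$(iii)$. Let $F$ be the event that $t\le\eta^{-1/2}$ and that no window disjoint from $B$ raises an alarm. Then
\begin{equation}\label{incl}
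\{\phi=0\}\cap G\subset\big(F\cap\{p'\ge c_1w_J\}\big)\cup\{p'\ge\eta^{-1/2}w_J\}.
\end{equation}
The constant $a$ belongs to $\cS_0$. On $F\cap\{\phi=1\}$, some window $J'$ meeting $B$ has $p_{J'}\le\eta^{-1/2}w_{J'}$. These windows have total weight at most $C\eta$, so Lemma \ref{null} gives
\begin{equation}\label{PF}
P_a(F)\le1-\alpha+C\sqrt\eta.
\end{equation}
We next show that
\begin{equation}\label{decouple}
P_\lambda(F\cap\{p'\ge c_1w_J\})\le P_a(F)\,P_\lambda(p'\ge c_1w_J)+C\sqrt{\eta H}.
\end{equation}
By Pinsker's inequality, replacing $\lambda$ by $a+\delta\one_{I'}$ costs at most $C\sqrt{\eta H}$ in total variation. It does not change the law of $p'$, since $J\subset I'$. With a known baseline, $F$ depends only on $U$ and on $N$ outside $B$, and \eqref{decouple} follows by independence.

With an unknown baseline, $F$ depends in addition on $N(B)=N(I')+N(B_0)$. Replace this sum by $X+N(B_0)$, where $X$ is an independent $\Poi(La|I'|)$ variable. The resulting event is independent of $p'$ and has probability $P_a(F)$. A Poisson law with mean $\mu$ is unimodal with atoms at most $\mu^{-1/2}$, so a shift by $n$ moves it by at most $|n|\mu^{-1/2}$ in total variation. Conditioning on $U$, $X$ and $N$ outside $B_0$, we see that the replacement costs at most
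\[
\frac{\mathbb E|N(I')-X|}{\sqrt{La\eta}}\le\frac{L|\delta|\ell+\sqrt{L(a+b)\ell}}{\sqrt{La\eta}}\le C\sqrt{H\ell/\eta}\le C\sqrt{\eta H}.
\]
This proves \eqref{decouple}.

Since $(1-\alpha)\Phi(-z)=\beta$, relations \eqref{y}--\eqref{decouple} give
\[P_\lambda(\phi=0)\le(1-\alpha)\Phi\Big(-z-\frac{cA}{\sqrt H}\Big)+\frac C{\sqrt H}\le\beta-\frac1{\sqrt H},\]
once $A$ and then $L_0$ are large enough.

The nonrandomised test of Lemma \ref{derand} also has second kind error at most $\beta$. Indeed, Step 1 bounds $P_\lambda(T\ge t)$, and in the remaining case $P_\lambda(N_1=0)\le e^{-cL}$. Finally, in Proposition \ref{UB910}$(iii)$ the constants depend on $b_*$ only through upper and lower bounds on $b_*$ and $|b_*-a_*|$, which gives the stated uniformity.\qed

\subsection{Proof of Proposition \ref{price}}

Let $H=\log L$. The function $K(\lambda_0,\cdot)$ maps $\lambda_0+\Delta$ onto some $[K_1,K_2]$ with $0<K_1<K_2$. Take the integers $j$ for which $j/H$ lies in a fixed compact subinterval of $(1/K_2,1/K_1)$ of positive length. For $L$ large, the intermediate value theorem gives $b_j\in\lambda_0+\Delta$ with
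\[jK(\lambda_0,b_j)=H+z\sqrt{v(\lambda_0,b_j)H}+\tfrac12\log H-A.\]
For $1\le i\le L/2$, let $\lambda_{ij}$ be $b_j$ on $(i/L,(i+j)/L]$ and $\lambda_0$ elsewhere. There are $M\asymp LH$ such intensities, and \eqref{lattice} holds. The left side of \eqref{hyp} is $H+\frac12\log H-A+O(1)$, so Lemma \ref{key} applies for $A$ large. Any level $\alpha$ test therefore accepts with probability more than $\beta$ under some $\lambda_{ij}$. This intensity belongs to $\cS_9$ with $\delta^*=b_j-\lambda_0$, and to $\cS_{10}$ with $R=b_j$ if $b_j>\lambda_0$. Finally, $Ld_2^2(\lambda_{ij},\cS_0)=\Psi_{1/2}(H;\lambda_0,b_j)-A\kappa(\lambda_0,b_j)$.\qed

\subsection{Proof of Proposition \ref{R68}}\label{proofR}

We start with reductions that also serve for Proposition \ref{R10}. Replacing $(L,\lambda)$ by $(L\lambda_0,\lambda/\lambda_0)$, we assume $\lambda_0=1$. Along subsequences, we may assume that $R$ has a limit in $[1,\infty]$. A finite limit is covered by \eqref{main}, the monotonicity of the rates in $R$ and the continuity of $\kappa$. So let $R\to\infty$, and fix a small $\varepsilon>0$.

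For the upper bounds, we give an event $\mathcal R$ with $P_1(\mathcal R)\to0$, and we reject if $\mathcal R$ occurs or $U<\alpha-P_1(\mathcal R)$. This test has level $\alpha$ and second kind error $(1-\alpha+o(1))P_\lambda(\mathcal R^c)$. In each case below, either $P_\lambda(\mathcal R^c)\to0$ or $\lambda\ge1$, so Lemma \ref{derand} removes the randomisation.

\smallskip
\emph{Lower bound.} The term $2\log\log L$ comes from Proposition \ref{LB68} with $R=1$. For $m<m_0$, take $\delta=R-1$ and $\ell=m/(L\delta)$. The likelihood ratio is at least $e^{-m}$, so any level $\alpha$ test accepts with probability at least $e^{-m}(1-\alpha)>\beta$. Moreover $L\delta^2\ell=m(R-1)$.

\smallskip
\emph{Upper bound.} Let $H=\log\log L$. The event $\mathcal R$ is that some window of $\phi^{(1)}$ has $p_J<w_J/H$, or that some point lies within distance $H^{-1/8}/L$ of $x_0$. Then $P_1(\mathcal R)\to0$. Suppose $L\delta^2\ell\ge(1+\varepsilon)\max(2H,m_0R)$.

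If $\delta>H^{1/4}$, the expected number of points that close to $x_0$ is at least $\min(L\delta\ell,H^{1/8})\ge(1+\varepsilon)m_0$. So $P_\lambda(\mathcal R^c)\le e^{-(1+\varepsilon)m_0}<\beta/(1-\alpha)$.

If $\delta\le H^{1/4}$, then $\ell\ge2/L$. Take $J$ from Lemma \ref{windows}, and apply Lemma \ref{single} to $N(J)$ and the pair $(1,1+\delta)$. We have $q\ge(2+\varepsilon)H$ and $D\ge q/(2+2|\delta|)$. If $J$ is exceptional, then $D\ge H^{3/4}/2$, whereas $\log(H/w_J)\le6H^{2/3}$. If $J$ is regular, then $\log(H/w_J)=H+2\log H$ and $D\ge(1+\varepsilon/4)H$. The last bound is immediate for $|\delta|\le\varepsilon/8$, and otherwise follows from $D=L|J|K(1,1+\delta)\ge c(\varepsilon)/\eta$. In both cases Lemma \ref{single}$(i)$ gives $P_\lambda(\mathcal R^c)\le C(\varepsilon)H^{-3/4}$.\qed

\subsection{Proof of Proposition \ref{R10}}

We use the reductions of Section \ref{proofR}. Let $\nu=\log L/\log R$. In case $(i)$, $\nu\to\infty$ and $\kappa(1,R)\log L\sim\nu R$.

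\smallskip
\emph{Lower bound.} In case $(i)$, take $k=\lfloor(1-\varepsilon)\nu\rfloor$ and $m=(1-2\varepsilon)\nu$. In case $(ii)$, take $m=(1-\varepsilon)m_k$. In both cases $mR^{k-1}/L\to0$ and $\liminf\PP(\Poi(m)\le k)>\beta/(1-\alpha)$. Choose $M\asymp LR/m$ disjoint intervals $I_i$ of length $m/(LR)$ in $[1/4,3/4]$, and let $\lambda_i=1+(R-1)\one_{I_i}$. Then $Ld_2^2(\lambda_i,\cS_0)\sim mR$. Under $P_1$, the variables $Y_i=(dP_{\lambda_i}/dP_1)\one_{\{N(I_i)\le k\}}$ are independent, are bounded by $R^k$ and have mean $\PP(\Poi(m)\le k)$. Their average has variance at most $R^k/M\to0$. Inequality \eqref{bayes} concludes.

\smallskip
\emph{Upper bound.} In case $(i)$, take $k=\lceil(1+\varepsilon)\nu\rceil$ and $m=(1+2\varepsilon)\nu$. In case $(ii)$, take $m=(1+\varepsilon)m_k$. In both cases,
\[\limsup\PP(\Poi(m)\le k)<\frac\beta{1-\alpha},\qquad m\asymp k,\qquad m\log R\ge c\log(LR).\]
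We can also choose $\rho\to\infty$, with $\rho\le\log R$, so slowly that $L(C\rho/R)^k\to0$ for every fixed $C$. Put $h=2m\rho/(LR)$. The event $\mathcal R$ is that some dyadic interval $J$ of length at least $m/(4LR)$ has $p_J<(LR)^{-2}$, or that some interval $(ih,(i+2)h]\cap[0,1]$, $0\le i<1/h$, contains more than $k$ points. A union bound gives
\[P_1(\mathcal R)\le\frac{16}{mLR}+\frac2h\,\frac{(2Lh)^{k+1}}{(k+1)!}\le\frac{16}{mLR}+4L\Big(\frac{4em\rho}{kR}\Big)^k\to0.\]
Let $\lambda=1+\delta\one_I$ satisfy $L\delta^2\ell\ge mR$, so that $\ell\ge m/(L|\delta|)\ge m/(LR)$.

If $1+\delta\le R/\rho$, take a dyadic $J\subset I$ with $|J|\ge\ell/4$. Then $q\ge mR/4$ and $D\ge q/\kappa(1,R/\rho)\ge c\rho m\log R$, which is much larger than $\log(LR)$. Lemma \ref{single}$(i)$ gives $P_\lambda(\mathcal R^c)\le C/(m\rho)\to0$.

If $1+\delta>R/\rho$, then $I$ contains an interval of length $m/(L\delta)\le h$. This interval lies in some $(ih,(i+2)h]$, and its count has mean at least $m$. Hence $P_\lambda(\mathcal R^c)\le\PP(\Poi(m)\le k)$.\qed

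\section{Key argument for the lower bounds and technical results}\label{tech}

\subsection{A single window}

Let $X$ be $\Poi(\mu)$, and let $Y=\theta X+Y'$ with $\theta\neq0$ and $Y'$ independent of $X$. The atoms of $X$ are at most $\mu^{-1/2}$, so $Y$ falls in any given unit interval with probability at most $(1+1/|\theta|)\mu^{-1/2}$. Summing over the intervals $(u-n-1,u-n]$, $n\ge0$, gives
\begin{equation}\label{anti}
\mathbb E\big[e^Y\one_{\{Y\le u\}}\big]\le\frac{2(1+|\theta|)}{\sqrt{\theta^2\mu}}\,e^u\qquad(u\in\mathbb R).
\end{equation}

\begin{lemma}[One-sided $p$-values under the alternative]\label{single}
Let $a\ne b$ and $m$ be positive, and let $X$ be $\Poi(mb)$. Let $p$ be the value at $n=X$ of $\PP(\Poi(ma)\ge n)$ if $b>a$, and of $\PP(\Poi(ma)\le n)$ if $b<a$. Put
\[\Lambda=X\log(b/a)-m(b-a),\qquad q=m(b-a)^2,\qquad D=mK(a,b)=q/\kappa(a,b).\]

$(i)$ If $\varepsilon>0$ and $D\ge(1+\varepsilon)\log(1/w)$, then $\PP(p\ge w)\le4(1+1/\varepsilon)^2(a\vee b)/q$.

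$(ii)$ If $a,b\in[c_0,1/c_0]$ and $D\ge H/2$, then, with $C=C(c_0)$,
\[\sup_u\Big|\PP(\Lambda\le u)-\Phi\Big(\frac{u-D}{\sqrt{v(a,b)D}}\Big)\Big|\le\frac C{\sqrt H}\qquad\text{and}\qquad p\le\frac{Ce^{-\Lambda}}{\sqrt H}.\]
\end{lemma}

\begin{proof}
The log-likelihood ratio $\Lambda$ has mean $D$ and variance $v(a,b)D$. By a change of measure, $p$ is the value at $u=\Lambda$ of $\mathbb E[e^{-\Lambda}\one_{\{\Lambda\ge u\}}]$.

$(i)$ We get $p\le e^{-\Lambda}$, so $\PP(p\ge w)\le(1+1/\varepsilon)^2\Var(\Lambda)/D^2$ by Chebyshev's inequality. It remains to check that
\[K(a,b)\ge\tfrac12|b-a|\,|\log(b/a)|\sqrt{b/(a\vee b)}.\]
For $b>a$, this follows from $K=\int_a^b\log(x/a)\,dx$ and concavity. For $b<a$, it follows from $K\ge(b-a)^2/(2a)$ and $|b-a|\ge\sqrt{ab}\,|\log(b/a)|$.

$(ii)$ By the Berry--Esseen theorem, a standardised $\Poi(\mu)$ variable is within Kolmogorov distance $C\mu^{-1/2}$ of the normal law. Here $\mu=mb\ge cD$. The bound on $p$ is \eqref{anti} with $Y=-\Lambda$.
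\end{proof}

\subsection{Key argument for the lower bounds}

Suppose that $0\le Y_i\le dP_{\lambda_i}/dP_a$ for $1\le i\le M$, and let $Z=M^{-1}\sum_iY_i$. Any test, randomised or not, with $P_a(\phi=1)\le\alpha$ satisfies
\begin{equation}\label{bayes}
\max_iP_{\lambda_i}(\phi=0)\ge E_a[(1-\phi)Z]\ge(1-\alpha)E_aZ-\sqrt{\Var_aZ}.
\end{equation}
A bounded remainder in \eqref{main} requires strongly overlapping alternatives. The next lemma controls their truncated likelihood ratios through Hellinger affinities.

\begin{lemma}[Lower bound from a packing]\label{key}
Let $\lambda_i=a+(b_i-a)\one_{I_i}$ for $1\le i\le M$, where $a,b_i\in[c_0,1/c_0]$ and the $b_i-a$ have the same sign. Suppose that $D_i=L|I_i|K(a,b_i)\in[H/2,2H]$ and
\begin{equation}\label{packing}
\max_i\sum_{j:\ I_j\cap I_i\ne\emptyset}\exp\big(-c_0L\|\lambda_i-\lambda_j\|_2^2/8\big)\le C_0.
\end{equation}
There are $A_0$ and $H_0$, depending only on $\alpha,\beta,c_0,C_0$, with the following property. If $H\ge H_0$ and
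\begin{equation}\label{hyp}
D_i-z\sqrt{v(a,b_i)D_i}\le\log M-\tfrac12\log H-A_0\quad\text{for all }i,
\end{equation}
then $P_a(\phi=1)\le\alpha$ implies $\max_iP_{\lambda_i}(\phi=0)\ge\beta+H^{-1/2}$.
\end{lemma}

\begin{proof}
Let $u=\log M-\frac12\log H$, $\Lambda_i=\log(dP_{\lambda_i}/dP_a)$ and $Y_i=e^{\Lambda_i}\one_{\{\Lambda_i\le u\}}$. By Lemma \ref{single}$(ii)$ and \eqref{hyp},
\[E_aY_i=P_{\lambda_i}(\Lambda_i\le u)\ge\Phi(-z+cA_0/\sqrt H)-C/\sqrt H.\]
If $I_i$ and $I_j$ are disjoint, $Y_i$ and $Y_j$ are independent under $P_a$. Otherwise put $\bar\Lambda=(\Lambda_i+\Lambda_j)/2$ and $\bar\lambda=\sqrt{\lambda_i\lambda_j}$. The Poisson likelihood formula gives $e^{\bar\Lambda}dP_a=\rho_{ij}\,dP_{\bar\lambda}$, where
\[\rho_{ij}=\exp\big(-\tfrac L2\|\sqrt{\lambda_i}-\sqrt{\lambda_j}\|_2^2\big)\le\exp\big(-c_0L\|\lambda_i-\lambda_j\|_2^2/8\big).\]
Consequently
\[E_a[Y_iY_j]\le E_a\big[e^{2\bar\Lambda}\one_{\{\bar\Lambda\le u\}}\big]=\rho_{ij}\,E_{\bar\lambda}\big[e^{\bar\Lambda}\one_{\{\bar\Lambda\le u\}}\big].\]
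One of $I_i\cap I_j$ and $I_i\setminus I_j$ has length at least $|I_i|/2$. Under $P_{\bar\lambda}$, its count has mean $\mu\ge c_0L|I_i|/2$ and is independent of the rest of $\bar\Lambda$. As the heights have the same sign, the coefficient $\theta$ of this count in $\bar\Lambda$ satisfies $\frac12|\log(b_i/a)|\le|\theta|\le C$. So $\theta^2\mu\ge cD_i\ge cH$, and \eqref{anti} gives $E_a[Y_iY_j]\le C\rho_{ij}e^u/\sqrt H$. By \eqref{packing},
\[\Var_aZ\le\frac{Ce^u}{M\sqrt H}=\frac CH.\]
For $H$ large in terms of $A_0$, the right side of \eqref{bayes} is thus at least $\beta+(cA_0-C)/\sqrt H$. It suffices to take $A_0$ large.
\end{proof}

\subsection{Technical results for the upper bounds}

\begin{lemma}[$p$-values under the null hypothesis]\label{null}
Let $x>0$. With a known baseline, $P_{\lambda_0}(p_J\le x)\le2x$. With an unknown baseline, $P_a(p_J\le x\mid N_1=n)\le4x$ for every constant $a$ and every $n$.
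\end{lemma}

\begin{proof}
The first bound is a union bound over the two tails. For the second, $N(J)$ is conditionally binomial with parameters $(n,|J|)$. A $\Poi(n|J|)$ variable is binomial with a $\Poi(n)$ number of trials, and $n$ is a median of $\Poi(n)$. By monotonicity in the number of trials, each tail of the binomial law is at most twice the corresponding Poisson tail.
\end{proof}

\begin{lemma}[Windows and weights]\label{windows}
The families that define $\phi^{(1)}$, $\phi^{(2)}$ and $\phi^{(3)}$ have the following properties.

$(i)$ The total weight is at most $C$, and that of the exceptional windows is at most $\eta$.

$(ii)$ Let $I$ be an arc of length $\ell\in[2/L,1)$, with endpoint $x_0$ in the case of $\phi^{(1)}$. Then $I$ contains a window $J$ whose scale $\ell_k$ satisfies $(1-3/H)\ell\le|J|\le\ell_k\le\ell$.

$(iii)$ If this window is regular, there are an arc $I'$ with $J\subset I'\subset I$ and $|I\setminus I'|\le\eta\ell$, and an arc $B_0$ of length $\eta$ disjoint from $I$, such that the windows meeting $I'\cup B_0$ have total weight at most $C\eta$.
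\end{lemma}

\begin{proof}
$(i)$ The test $\phi^{(1)}$ has at most $2H\log L$ windows, of which $O(H^{5/3})$ are exceptional. For the bump tests, $\sum_k\pi_k\le C$, and there are at most $2H/\ell_k$ windows at scale $\ell_k$. Of all their windows, $O(H^2\eta^{-3})$ have $\ell_k>\eta^3$, and $O(H^3)$ are within distance $\ell_k$ of $0$. Multiplying these numbers by $\eta^5$ gives $o(\eta)$.

$(ii)$ Take the least $k$ with $\ell_k\le\ell e^{-1/H}$. Then $\ell_k>\ell e^{-2/H}\ge1/L$. For $\phi^{(1)}$, choose the window on the side of $I$, and use $\eta\le1/H$. For the bump tests, left endpoints are at most $\ell_k/H$ apart and $\ell_k(1+1/H)\le\ell$, so some window fits in $I$.

$(iii)$ Here $\ell\le2\eta^3$, and by $(i)$ only regular windows matter. For the bump tests, take $I'=I$ and $B_0$ adjacent to $I$. At most $C\eta H/\ell_k$ regular windows of scale $\ell_k$ meet $I\cup B_0$. Their total weight over all scales is at most $C\eta\sum_k\pi_k$.

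For $\phi^{(1)}$, let $I'$ be the part of $I$ at distance more than $\eta\ell_k$ from $x_0$, and centre $B_0$ at $x_0+1/2$. No regular window meets $B_0$. A regular window that meets $I'$ has its scale in $[\eta\ell_k,\ell/\eta]$. There are $O(H^{5/3})$ of these, each of weight $e^{-H}/H$, so their total weight is $o(\eta)$.
\end{proof}

\begin{lemma}[Removing the randomisation]\label{derand}
Let $\phi(N,U)$ be a test that is nonincreasing in $U$ and depends on $N$ only through the counts in a finite partition of $[0,1]$ into intervals. Let $\bar R>0$. There is a nonrandomised test $\tilde\phi\ge\phi(N,1)$ whose rejection probability under each constant intensity is at most that of $\phi$, and such that
\[P_\lambda(\tilde\phi=0)\le P_\lambda(\phi=0)+P_\lambda(N_1=0)+1/L\]
for every step function $\lambda\le\bar R$ with at most two discontinuities.
\end{lemma}

\begin{proof}
Refine the partition into cells of length at most $1/(2\bar RL^2)$. Let $\tilde U$ be the fractional part of the sum of the relative positions of the points within their cells, with $\tilde U=1$ if $N_1=0$. Set $\tilde\phi=\phi(N,\tilde U)$. Given the counts, $\tilde U$ is uniform as soon as $\lambda$ is constant on some occupied cell. For a constant intensity, this fails only if $N_1=0$, and then $\tilde\phi\le\phi$. In general, $\lambda$ is nonconstant on at most two cells, and these contain a point with probability at most $1/L$.
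\end{proof}

\end{document}
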